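\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\wT}{\widetilde{T}}
\newcommand{\FP}{\mathrm{FP}}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\interior}{int}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Optimal uniform simplicity of the groups $G_\rho$]
{Optimal uniform simplicity and homological properties of the finitely generated simple left orderable groups $G_\rho$}
\author{Claude}
\date{Autonomous unpublished manuscript}

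\begin{document}

\begin{abstract}
Let $G_\rho$ be one of the finitely generated simple left-orderable groups of Hyde and Lodha. We prove that the product of any two nontrivial conjugacy classes of $G_\rho$ contains every nontrivial element. Hence $G_\rho$ is $2$-uniformly simple, which is optimal, and each of its elements is a commutator. The same method gives both of these properties for the derived subgroup of Thompson's group $F$. We also show that $G_\rho$ is not of type $\FP_2$ over any nonzero commutative ring, and that all of its $\ell^2$-Betti numbers vanish.
\end{abstract}

\maketitle

\section{Introduction}

The countable left-orderable groups are exactly the countable subgroups of $\mathrm{Homeo}^+(\bR)$, so questions about them can be approached through dynamics \cite{GOD}. One such question, due to Rhemtulla, was whether a finitely generated left-orderable group can be simple. Hyde and Lodha \cite{HL} answered it by attaching such a group $G_\rho<\mathrm{Homeo}^+(\bR)$ to each quasi-periodic labelling $\rho$ (see Section \ref{Prel}). Further examples were given in \cite{MBT}, \cite{HLR} and \cite{HLfp}.

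Fedorynski and Lodha \cite{FL} recently proved, among other things, that $G_\rho$ is uniformly simple, that it is not finitely presentable, and that its first $\ell^2$-Betti number is zero. In this paper we strengthen these three results. Throughout, $\rho$ is an arbitrary quasi-periodic labelling.

Write $C_g$ for the conjugacy class of $g$. A group is \emph{$N$-uniformly simple} if, for each nontrivial $g$, every element is a product of at most $N$ elements of $C_g\cup C_{g^{-1}}$. The least such $N$ is the \emph{Ulam width}. Upper bounds for it are known for many groups of homeomorphisms, but exact values are harder to obtain; see \cite{HLUlam} for a discussion. The argument of \cite{FL} gives the bound $8\cdot 12\cdot 3^6=69984$ for $G_\rho$. Earlier, Hyde, Lodha, Navas and Rivas \cite{HLNR} had shown that every element of $G_\rho$ is a product of three commutators. Our main result determines the product of any two conjugacy classes.

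\begin{theorem}\label{main}
For any nontrivial $f_1,f_2,f_3\in G_\rho$ there are $u,v\in G_\rho$ such that
\[
(u^{-1}f_1u)(v^{-1}f_2v)=f_3 .
\]
\end{theorem}

Thus, for nontrivial $f$ and $g$, the set $C_fC_g$ is $G_\rho$ if $g$ is conjugate to $f^{-1}$, and is $G_\rho\setminus\{e\}$ otherwise. This gives the optimal constants in both of the results above.

\begin{corollary}\label{widths}
The following hold.
\begin{enumerate}
\item The Ulam width of $G_\rho$ is exactly $2$.
\item Every element of $G_\rho$ is a commutator $[f,u]$, where $f$ may be taken in any prescribed nontrivial conjugacy class.
\item The square of every nontrivial conjugacy class is $G_\rho\setminus\{e\}$, and the product of any three nontrivial conjugacy classes is $G_\rho$.
\end{enumerate}
\end{corollary}

The proof in \cite{FL} rests on the theorem of Gal and Gismatullin \cite{GG} that the derived subgroup $F'$ of Thompson's group $F$ is $6$-uniformly simple. It is also known that the commutator width of $F'$ is at most $2$ (see \cite{GG}). To our knowledge these were the best bounds available for $F'$. We prove:

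\begin{theorem}\label{Fprime}
For every nontrivial $g\in F'$ we have $C_{g^{-1}}C_g=F'$, where conjugacy classes are taken in $F'$. The Ulam width of $F'$ is exactly $2$, and every element of $F'$ is a commutator of two elements of $F'$.
\end{theorem}

The usual double commutator argument spends four conjugates on its first step, so a different approach is needed. We first construct a solution of $g_1g_2=g_3$ in which each $g_i$ agrees with a conjugate of $f_i$ near its fixed points. What then prevents $g_i$ from being conjugate to $f_i$ is a \emph{Mather invariant}. This invariant goes back to \cite{Mather}, and piecewise linear versions of it govern the conjugacy problem in \cite{BS} and \cite{BM}. Our key observation, Proposition \ref{gadget}, is that the three Mather invariants can be altered independently and arbitrarily without destroying the equation.

A group $G$ is \emph{of type $\FP_2$} over a commutative ring $\Lambda$ if the trivial $\Lambda G$-module $\Lambda$ has a projective resolution that is finitely generated in degrees at most $2$. Finitely presented groups have this property, but the converse fails \cite{BB}. The proofs of non-finite presentability in \cite{FL}, and in \cite{MBT} for a related family, use approximation in the space of marked groups, and do not address type $\FP_2$. Using instead the action on pairs of points, we prove:

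\begin{theorem}\label{notFP2}
$G_\rho$ is not of type $\FP_2$ over any nonzero commutative ring.
\end{theorem}

Finally, we consider the $\ell^2$-Betti numbers $\beta^{(2)}_n$, for which we refer to \cite{Luck}. The case $n=1$ of the following is proved in \cite{FL}. Our proof passes through stabilizers of finite sets, as does the proof in \cite{CFLM} that $G_\rho$ is boundedly acyclic.

\begin{theorem}\label{l2}
$\beta^{(2)}_n(G_\rho)=0$ for every $n\geq 0$.
\end{theorem}

\section{Preliminaries}\label{Prel}

All actions are right actions. We write $f^u=u^{-1}fu$, $[f,g]=f^{-1}g^{-1}fg$ and $\Supp(f)=\{x: x\cdot f\neq x\}$. The translation $x\mapsto x+1$ is denoted by $t$, and the closed $R$-neighborhood of $X\subseteq\bR$ by $N_R(X)$. ``Near $+\infty$'' means on some half-line $[M,\infty)$, and similarly for $-\infty$.

A \emph{dyadic map} is an increasing homeomorphism between intervals that is piecewise of the form $x\mapsto 2^kx+d$, with $k\in\bZ$ and $d\in\bZ[\frac12]$. Its breakpoints are required to be dyadic, and finite in number on each compact subinterval. Thompson's group $F$ consists of the dyadic maps $[0,1]\to[0,1]$. Let $P$ be the group of dyadic maps $\bR\to\bR$. For an open interval $I$ with dyadic or infinite endpoints, let $B(I)<P$ consist of the elements whose support has compact closure in $I$. Put $B=B(\bR)$.

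We use the following standard facts freely \cite{CFP}. The group $F'$ is simple, and consists of the elements of $F$ that are trivial near $0$ and $1$. Any two compact intervals with dyadic endpoints are related by a dyadic map. It follows that each $B(I)$ is isomorphic to $F'$, and that a dyadic map between two such intervals inside $I$ extends to an element of $B(I)$. It also follows that an increasing homeomorphism between two such intervals is a uniform limit of dyadic maps between them.

\begin{lemma}\label{interpolate}
Let $r<s$ and $r'<s'$ be dyadic. Let $\phi<\psi$ be strictly increasing continuous functions on $[r,s]$ with $r\cdot\phi<r'<r\cdot\psi$ and $s\cdot\phi<s'<s\cdot\psi$. Then some dyadic map $[r,s]\to[r',s']$ lies strictly between $\phi$ and $\psi$.
\end{lemma}

\begin{proof}
Let $\ell\colon[r,s]\to[r',s']$ be the increasing affine bijection. For small $\epsilon>0$, the function $\min\{\max\{\ell,\phi+\epsilon\},\psi-\epsilon\}$ is an increasing homeomorphism $[r,s]\to[r',s']$ lying between $\phi+\epsilon$ and $\psi-\epsilon$. Approximate it within $\epsilon/2$ by a dyadic map.
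\end{proof}

\begin{lemma}\label{normalform}
Suppose that $f\in P$ moves some point to the right, and let $m,M$ be positive integers. There is $k\in B$ such that $kfk^{-1}=t^m$ on $[-M,M]$. The same holds with $k$ replaced by any element of $P$ that agrees with it on $[-M,M+m]$.
\end{lemma}

\begin{proof}
Choose a dyadic $x$ with $x\cdot f>x$. A dyadic map $[0,m]\to[x,x\cdot f]$ extends to a dyadic map $\phi$, defined on $\bR$, with $t^m\phi=\phi f$. Let $k$ agree with $\phi$ on $[-M,M+m]$.
\end{proof}

We now recall the construction of \cite{HL}. A \emph{labelling} is a map $\rho$ on $\frac12\bZ$ with values in $\{a,a^{-1}\}$ on $\bZ$ and in $\{b,b^{-1}\}$ elsewhere. We read it as a bi-infinite word. It is \emph{quasi-periodic} if each finite subword occurs in every sufficiently long subword, and the formal inverse of each finite subword is again a subword.

Let $H<F$ consist of the elements whose slopes at $0$ and $1$ are equal. It contains $F'$, and is generated by three elements $\nu_1,\nu_2,\nu_3$, where $\nu_1$ has slope $2$ at $0$ \cite[Lemma 2.4]{HL}. For $c\in\frac12\bZ$, let $U_c=[c-\frac12,c+\frac12]$. Identify $[0,1]$ with $U_c$ by the increasing isometry if $\rho(c)\in\{a,b\}$, and by the decreasing one otherwise. In this way $H$ acts on each $U_c$.

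\begin{definition}
For $k\in H$, let $\lambda(k)\in P$ act as $k$ on every $U_c$ with $c\notin\bZ$, and let $\pi(k)\in P$ act as $k$ on every $U_c$ with $c\in\bZ$. The group $G_\rho$ is generated by the six \emph{standard generators} $\lambda(\nu_i)$, $\pi(\nu_i)$.
\end{definition}

Let $D$ be the group of isometries $x\mapsto\pm x+n$ with $n\in\bZ$. We say that $\sigma\in D$ is a \emph{symmetry on} $X\subseteq\bR$ if $\rho(c\cdot\sigma)=\rho(c)^{\pm1}$ for all $c\in X\cap\frac12\bZ$. Here the exponent is $+1$ if $\sigma$ is a translation and $-1$ if it is a reflection. In this language, quasi-periodicity reads as follows.

\begin{itemize}
\item[(Q)] For each bounded $X$, there is $\ell$ such that every interval of length $\ell$ contains points $0\cdot\sigma$ and $0\cdot\sigma'$, where $\sigma$ is a translation, $\sigma'$ is a reflection, and both are symmetries on $X$.
\end{itemize}

We rely on the following description of $G_\rho$. It is \cite[Theorem 1.8]{HLNR}, whose conditions (3.a) and (3.b) correspond to translations and reflections respectively.

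\begin{theorem}[Hyde, Lodha, Navas and Rivas]\label{characterisation}
An element $f\in P$ belongs to $G_\rho$ if and only if there is $R>0$ such that $x\cdot\sigma f=x\cdot f\sigma$ whenever $x\in\bR$ and $\sigma\in D$ is a symmetry on $N_R(x)$.
\end{theorem}

We call such an $R$ a \emph{radius} for $f$. Taking $\sigma$ to be a reflection, we see that each nontrivial element of $G_\rho$ moves some points to the right and others to the left. In particular it has a fixed point.

\begin{lemma}\label{aperiodic}
A reflection in $D$ is not a symmetry on any set containing its center. A nontrivial translation in $D$ is not a symmetry on any half-line.
\end{lemma}

\begin{proof}
The center of a reflection lies in $\frac12\bZ$, and no letter is its own inverse. Suppose that $\rho$ has period $d\geq1$ on a half-line. Every subword occurs in that half-line, so $\rho$ has period $d$ everywhere. By (Q), some reflection $\sigma$ is a symmetry on $[0,d]$. Both $c\mapsto\rho(c\cdot\sigma)$ and $c\mapsto\rho(c)^{-1}$ have period $d$, so $\sigma$ is a symmetry on $\bR$. This contradicts the first statement.
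\end{proof}

The next construction is a variant of the cellular decompositions of \cite{HLNR}.

\begin{definition}
A \emph{local family of range $R$} is a nonempty set $\cI$ of compact nondegenerate intervals with the following properties.
\begin{enumerate}
\item The intervals have disjoint interiors and bounded lengths, and their endpoints lie in $2^{-N}\bZ$ for a fixed $N$.
\item If $I\in\cI$ and $\sigma\in D$ is a symmetry on $N_R(I)$, then $I\cdot\sigma\in\cI$.
\end{enumerate}
In the situation of (2), we call $I$ and $I\cdot\sigma$ \emph{equivalent}.
\end{definition}

There are finitely many equivalence classes, since there are finitely many possibilities for $I$ modulo $\bZ$ and for the word read on $N_R(I)$. By Lemma \ref{aperiodic}, the symmetry $\sigma$ in (2) is determined by $I$ and $I\cdot\sigma$.

\begin{lemma}\label{patch}
Let $\cI$ be a local family of range $R$, let $I_1,\dots,I_r$ represent its equivalence classes, and let $u_j\in B(\interior I_j)$. Define $u$ to be $u_j^\sigma$ on $I_j\cdot\sigma$ whenever $\sigma$ is a symmetry on $N_R(I_j)$, and to be the identity elsewhere. Then $u\in G_\rho$. These elements form a subgroup $A(\cI,R)\cong(F')^r$.
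\end{lemma}

\begin{proof}
By the remarks above, $u$ is a well defined element of $P$. Let $\ell$ bound the lengths of the intervals, and let $\tau$ be a symmetry on $N_{R+\ell}(x)$. If $x\in I_j\cdot\sigma$ with $\sigma$ as in the statement, then $\sigma\tau$ is a symmetry on $N_R(I_j)$, and so $x\cdot\tau u=x\cdot u\tau$. If $x$ lies in no member of $\cI$, then neither does $x\cdot\tau$, and $u$ fixes both points. So Theorem \ref{characterisation} applies. The last statement is clear.
\end{proof}

For $n\geq1$, define the set of \emph{markers}
\[
Z_n=\{0\cdot\sigma:\ \sigma\in D\text{ is a symmetry on }[-n,n]\}\subseteq\bZ .
\]
Each $z\in Z_n$ arises from a unique $\sigma=\sigma_z$, whose orientation is determined by $\rho(z)$. Call $z$ \emph{positive} if $\sigma_z$ is a translation and \emph{negative} otherwise. If $\tau$ is a symmetry on $N_n(z)$, then $z\cdot\tau\in Z_n$ and $\sigma_{z\cdot\tau}=\sigma_z\tau$.

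\begin{lemma}\label{realize}
For every $k\in B$ and every compact set $K\subset\bR$, some element of $G_\rho$ agrees with $k$ on $K$.
\end{lemma}

\begin{proof}
Choose $M\in\bN$ with $K\subset(-M,M)$ and $k\in B((-M,M))$. Only finitely many nontrivial $\tau\in D$ satisfy $|0\cdot\tau|\leq2M$. By Lemma \ref{aperiodic}, for large $n$ none of them is a symmetry on $N_{n-2M}(0)$. If distinct $z,z'\in Z_n$ were within distance $2M$, then $\sigma_z\sigma_{z'}^{-1}$ would be such a symmetry. Hence the intervals $N_M(z)$, for $z\in Z_n$, are disjoint. They form a local family of range $n$ containing $[-M,M]$. Apply Lemma \ref{patch} with $I_1=[-M,M]$ and $u_1=k$.
\end{proof}

The last lemma of this section is a variant of \cite[Proposition 4.16]{FFL}. It is needed only in Sections \ref{secFP} and \ref{secL2}.

\begin{lemma}\label{stabilizer}
Let $S$ be a nonempty finite set of irrational numbers, and let $G_S$ be its pointwise stabilizer in $G_\rho$. Every finite subset of $G_S$ lies in a subgroup of $G_S$ isomorphic to $(F')^r$ for some $r\geq1$. In particular, $G_S$ is perfect.
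\end{lemma}

\begin{proof}
Lemma \ref{realize} shows that $G_S$ is nontrivial, so we may assume that the given elements $h_1,\dots,h_k$ are not all trivial. Let $R$ be a common radius for them, and let $X$ be the closure of the union of their supports. A dyadic map fixing an irrational point fixes a neighborhood of it, so $X\cap S=\emptyset$. Choose $N\in\bN$ with $2^{-N}<\mathrm{dist}(X,S)$. Let $Y$ be the union of those intervals $[j2^{-N},(j+1)2^{-N}]$, $j\in\bZ$, which meet $X$. Then $X\subset\interior Y$ and $Y\cap S=\emptyset$.

If $\sigma$ is a symmetry on $N_{R+2}(x)$, then $x\in Y$ if and only if $x\cdot\sigma\in Y$. Applying this to a point of $S$ and using (Q), we see that the components of $Y$ have bounded lengths. It also follows that they form a local family $\cI$ of range $R+3$. The group $A(\cI,R+3)$ fixes $S$ pointwise and contains each $h_i$.
\end{proof}

\section{Proof that $F'$ is $2$-uniformly simple}\label{secF}

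The results of this section concern the group $P$ and do not involve $\rho$. Here and in the next section we fix
\[
(m_1,m_2,m_3)=(1,1,2),
\]
so that $t^{m_1}t^{m_2}=t^{m_3}$.

For $m\in\{1,2\}$, let $\wT_m$ be the centralizer of $t^m$ in $P$. By a \emph{unit interval} we mean an open interval of length $1$ with dyadic endpoints. If $I$ is a unit interval and $k\in B(I)$, put
\[
k^{[m]}=\prod_{j\in\bZ}k^{t^{mj}}\in\wT_m .
\]
The factors have disjoint supports, and $k\mapsto k^{[m]}$ is a homomorphism on $B(I)$.

\begin{lemma}\label{generation}
The elements $k^{[m]}$, where $k\in B(I)$ and $I$ ranges over the unit intervals, generate $\wT_m$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the group they generate, and let $\mu\in\wT_m$. Since $\Gamma$ is transitive on $\bZ[\frac12]$, we may assume that $\mu$ fixes $0$. Multiplying by some $k^{[m]}$ with $k\in B((-\frac12,\frac12))$, we may assume that $\mu$ fixes a neighborhood of $0$. Then $\mu$ restricts on $(0,m)$ to an element of $B((0,m))$. If $m=1$ we are done. If $m=2$, conjugate $\mu$ by elements of $\Gamma$ coming first from $(1,2)$ and then from $(\frac12,\frac32)$, so that this restriction lies in $B((0,1))$. The resulting element is in $\Gamma$.
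\end{proof}

The following proposition is the key to Theorems \ref{main} and \ref{Fprime}.

\begin{proposition}\label{gadget}
For any $\mu_i\in\wT_{m_i}$, $i=1,2,3$, there are $w_1,w_2,w_3\in P$ such that:
\begin{enumerate}
\item $w_i$ is the identity near $-\infty$ and agrees with $\mu_i$ near $+\infty$.
\item The elements $h_i=w_it^{m_i}w_i^{-1}$ satisfy $h_1h_2=h_3$.
\end{enumerate}
Moreover, the $w_i$ can be chosen to be the identity on any given half-line $(-\infty,M]$.
\end{proposition}

\begin{proof}
Conjugating all three $w_i$ by an even power of $t$ preserves (1) and (2), which gives the last sentence. Let $\Sigma\subseteq\wT_1\times\wT_1\times\wT_2$ be the set of triples $(\mu_i)$ for which such $w_i$ exist.

We first show that $\Sigma$ is closed under products. Let $(w_i)$ and $(w_i')$ realize $(\mu_i)$ and $(\mu_i')$, with corresponding elements $h_i$ and $h_i'$. Choose $M$ such that each $w_i$ agrees with $\mu_i$ on $[M,\infty)$. Then $h_i=t^{m_i}$ on this half-line. We may assume that each $w_i'$ is the identity on $(-\infty,M+10]$. The elements $w_i'w_i$ satisfy (1) for $(\mu_i'\mu_i)$. The corresponding element $h_i''=w_i'h_i(w_i')^{-1}$ agrees with $h_i$ on $(-\infty,M+8]$ and with $h_i'$ on $[M,\infty)$. Since $M\cdot h_1''=M+1$, the equation $h_1''h_2''=h_3''$ holds on both sides of $M$.

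Next, let $I$ be a unit interval, let $k\in B(I)$, and put $w=\prod_{j\geq0}k^{t^{mj}}$. Both $w$ and $k^{-1}w$ are the identity near $-\infty$ and agree with $k^{[m]}$ near $+\infty$. From $t^{-m}wt^m=k^{-1}w$ we obtain
\[
wt^mw^{-1}=t^mk^{-1},\qquad (k^{-1}w)\,t^m\,(k^{-1}w)^{-1}=k^{-1}t^m .
\]
Therefore the identities
\[
(k^{-1}t)\,t=k^{-1}t^2,\qquad t\,(tk^{-1})=t^2k^{-1},\qquad (tk^{-1})(kt)=t^2
\]
show, respectively, that $\Sigma$ contains the triples
\[
\alpha(k)=(k^{[1]},e,k^{[2]}),\qquad \beta(k)=(e,k^{[1]},k^{[2]}),\qquad \gamma(k)=(k^{[1]},(k^{-1})^{[1]},e).
\]
Replacing $k$ by $k^{-1}$ inverts each of them, so $\Sigma$ contains the group that all these triples generate. For $k,l\in B(I)$ we have
\begin{align*}
[\alpha(k),\gamma(l)]&=([k,l]^{[1]},e,e),\\
[\beta(k),\gamma(l^{-1})]&=(e,[k,l]^{[1]},e),\\
[\alpha(k),\beta(l)]&=(e,e,[k,l]^{[2]}).
\end{align*}
Since $B(I)$ is perfect, Lemma \ref{generation} gives $\Sigma=\wT_1\times\wT_1\times\wT_2$.
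\end{proof}

\begin{definition}
A triple $(f_1,f_2,f_3)$ in $P$ is \emph{admissible} if $f_1^uf_2^v=f_3$ for some $u,v\in B$. If $f,g\in P$ and $J$ is a component of $\Supp(g)$, we call $f$ a \emph{perturbation of $g$ on $J$} if $f$ agrees with $g$ outside a compact subset of $J$ and has no fixed point in $J$.
\end{definition}

Admissibility is unaffected by conjugating the $f_i$ separately by elements of $B$, or simultaneously by an element of $D$.

\begin{proposition}\label{correction}
Let $g_1,g_2,g_3\in P$ satisfy $g_1g_2=g_3$. Assume that $g_i=t^{m_i}$ on $[-5,5]$ for each $i$, and that $g_1=g_2$ near $+\infty$. Let $J_i$ be the component of $\Supp(g_i)$ containing $0$, and let $f_i$ be a perturbation of $g_i$ on $J_i$. Then $(f_1,f_2,f_3)$ is admissible.
\end{proposition}

\begin{proof}
Both $f_i$ and $g_i$ move all points of $J_i$ to the right. Define $p_i$ on $(-\infty,\sup J_i)$ and $q_i$ on $(\inf J_i,\infty)$ by
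\[
x\cdot p_i=\lim_{n\to\infty}x\cdot g_i^{-n}f_i^{n},\qquad x\cdot q_i=\lim_{n\to\infty}x\cdot g_i^{n}f_i^{-n}.
\]
These sequences are eventually constant, uniformly on compact subsets of the domains. So $p_i$ and $q_i$ are dyadic maps of their domains onto themselves, and
\[
g_ip_i=p_if_i,\qquad g_iq_i=q_if_i .
\]
Moreover $p_i$ is the identity near $-\infty$, and $q_i$ is the identity near $+\infty$. Let $\phi_i\colon\bR\to J_i$ be the dyadic map that is the identity on $[-5,5]$ and satisfies $t^{m_i}\phi_i=\phi_ig_i$. Then
\[
\mu_i=\phi_iq_ip_i^{-1}\phi_i^{-1}
\]
belongs to $\wT_{m_i}$. It compares the Mather invariants of $f_i$ and $g_i$.

Let $w_i$ and $h_i$ be given by Proposition \ref{gadget} for these $\mu_i$, with each $w_i$ the identity on $(-\infty,5]$. Choose an even $L>10$ such that each $w_i$ agrees with $\mu_i$ on $[L-5,\infty)$. Define
\[
z_i=\begin{cases}
p_i&\text{on }(-\infty,5],\\
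w_i\phi_ip_i&\text{on }[-5,L+5],\\
t^{-L}q_if_i^{L/m_i}&\text{on }[L-5,\infty).
\end{cases}
\]
The first two formulas agree on $[-5,5]$, where $w_i$ and $\phi_i$ are the identity. On $[L-5,L+5]$ we have
\[
w_i\phi_ip_i=\phi_iq_i=t^{-L}\phi_iq_if_i^{L/m_i}=t^{-L}q_if_i^{L/m_i},
\]
so the last two formulas agree as well. Hence $z_i\in P$. From the three formulas we read off
\[
z_if_iz_i^{-1}=\begin{cases}
g_i&\text{on }(-\infty,3],\\
h_i&\text{on }[-5,L+3],\\
g_i^{t^L}&\text{on }[L-5,\infty).
\end{cases}
\]
In each row, the element for $i=3$ is the product of those for $i=1,2$. Also $z_1f_1z_1^{-1}$ sends $0$ to $1$ and $L$ to $L+1$. Checking separately on $(-\infty,0]$, $[0,L]$ and $[L,\infty)$, we obtain
\[
(z_1f_1z_1^{-1})(z_2f_2z_2^{-1})=z_3f_3z_3^{-1}.
\]
Thus $f_1^uf_2^v=f_3$ for $u=z_1^{-1}z_3$ and $v=z_2^{-1}z_3$.

Each $z_i$ is the identity near $-\infty$. Near $+\infty$ we have $f_1=f_2=g_1$ and $f_3=g_1^2$, so each $z_i$ agrees there with $t^{-L}g_1^L$. Therefore $u,v\in B$.
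\end{proof}

\begin{proof}[Proof of Theorem \ref{Fprime}]
We work in $B\cong F'$. Let $f,g\in B$ be nontrivial. The set $C_{g^{-1}}C_g$ contains $e$, is closed under conjugation and inversion, and equals $C_gC_{g^{-1}}$. So, to show that it contains $f$, we may replace $f$ and $g$ by conjugates or inverses.

By Lemma \ref{normalform} we may assume that $g=t$ on $[-10,10]$ and $f=t$ on $[-5,6]$. Conjugating $f$ by an element that fixes $[-5,7]$ pointwise, we may also assume that $\Supp(f)\subset(-6,8)$. Then $x\cdot f>x-1$ for all $x$. It follows that $gf$ has no fixed point in $[-10,10]$, and it agrees with $g$ outside this interval. So $g$ is a perturbation of $gf$ on the component of the support containing $0$. Apply Proposition \ref{correction} with
\[
(g_1,g_2,g_3)=(g,f,gf),\qquad (f_1,f_2,f_3)=(g,f,g).
\]
We obtain $u,v\in B$ with $g^uf^v=g$. Hence $f^v=(g^u)^{-1}g=[g^u,u^{-1}]$, and $f$ is a commutator lying in $C_{g^{-1}}C_g$.

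It remains to exclude Ulam width $1$. For $f\in P$, let $\kappa(f)$ be the supremum of $|\log_2 s|$ over the one-sided slopes $s$ of $f$ at its fixed points. This number is invariant under inversion and under conjugation in $P$, and $\kappa(f^2)=2\kappa(f)$. For nontrivial $f\in B$ it is finite and nonzero, so $f^2$ is not conjugate to $f^{\pm1}$.
\end{proof}

\section{Proof that $G_\rho$ is $2$-uniformly simple}

We first solve the equation of Theorem \ref{main} on an interval across which all three elements reverse direction. No assumption is made on what they do inside the interval.

\begin{proposition}\label{interval}
Let $r<s$ and $\varepsilon\in\{1,-1\}$. Suppose that $f_1,f_2,f_3\in P$ satisfy
\[
f_i=t^{-\varepsilon m_i}\text{ on }(-\infty,r],\qquad f_i=t^{\varepsilon m_i}\text{ on }[s,\infty).
\]
Then there are $u,v\in B$, supported in $[r,s]$, such that $f_1^uf_2^v=f_3$.
\end{proposition}

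\begin{proof}
The case $\varepsilon=-1$ follows from the case $\varepsilon=1$ applied to $(f_2^{-1},f_1^{-1},f_3^{-1})$. So let $\varepsilon=1$.

It suffices to show that the triple is admissible. Indeed, suppose that $f_1^uf_2^v=f_3$ with $u,v\in B$. Then $u'=f_1^{2n}uf_3^{-n}$ and $v'=f_2^{2n}vf_3^{-n}$ solve the same equation. For $x\geq s$ we have $x\cdot f_1^{2n}=x+2n=x\cdot f_3^n$, and for large $n$ all these points are fixed by $u$. So $u'$ is the identity on $[s,\infty)$. The same argument applies to $(-\infty,r]$ and to $v'$.

\smallskip
\noindent\textbf{Step 1: a model solution.}
For $i=1,2$, let $K_i$ be the convex hull of the fixed point set of $f_i$. It is compact and nonempty, and $f_i$ moves the points outside $K_i$ away from $K_i$. Choose an integer $M>\max\{|r|,|s|\}$. After conjugating $f_1$ and $f_2$ by elements of $B$, which does not change them near $\pm\infty$, we may assume that
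\[
K_1\subset(-M-1,-M),\qquad K_2\subset(M+2,M+3).
\]
Put $K_2'=K_2\cdot f_3^{-1}=K_2-2$. We claim that there is $g_1\in P$ such that:
\begin{enumerate}
\item $g_1=f_1$ near $\pm\infty$ and near $K_1$, and $g_1=f_3f_2^{-1}$ near $K_2'$.
\item $x\cdot f_3<x\cdot g_1<x$ for $x$ to the left of $K_1$.
\item $x\cdot g_1>\max\{x,\,x\cdot f_3\}$ for $x$ between $K_1$ and $K_2'$.
\item $x<x\cdot g_1<x\cdot f_3$ for $x$ to the right of $K_2'$.
\end{enumerate}
Near $\pm\infty$, the map prescribed by (1) clearly satisfies these inequalities. Near $K_1$ it does so because $f_1$ moves points there by less than $1$, while $f_3=t^{-2}$. Near $K_2'$ we have $x\cdot f_3f_2^{-1}=(x+2)\cdot f_2^{-1}>x+1$. This value exceeds $x\cdot f_3$ to the left of $K_2'$, and is less than $x\cdot f_3$ to the right of $K_2'$.

So we may define $g_1$ by (1) on two remote closed half-lines and on small closed neighborhoods of $K_1$ and $K_2'$, all with dyadic endpoints. The four images occur in the correct order. We fill in the three remaining gaps by Lemma \ref{interpolate}, using any sufficiently large upper bound in the middle gap. This proves the claim.

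Put $g_2=g_1^{-1}f_3$. Then $g_2=f_2$ near $\pm\infty$ and near $K_2=K_2'\cdot g_1$. The maps $g_1$ and $f_3$ differ at every point outside $K_2'$, so $g_2$ has no fixed point outside $K_2$. Thus, for $i=1,2$, the two components of $\bR\setminus K_i$ are components of both $\Supp(f_i)$ and $\Supp(g_i)$. Furthermore $f_i$ and $g_i$ differ only within compact subsets of these two half-lines.

\smallskip
\noindent\textbf{Step 2: correcting the two ends.}
For $i=1,2$, let $g_i'$ agree with $g_i$ to the left of $K_i$ and with $f_i$ elsewhere. Then $g_1',g_2',f_3$ are perturbations of $g_1,g_2,f_3$ on the rightmost components of their supports. After a translation of the origin far to the right, Proposition \ref{correction} applies. It gives $u,v\in B$ with $(g_1')^u(g_2')^v=f_3$.

Now $f_1^u,f_2^v,f_3$ are perturbations of $(g_1')^u,(g_2')^v,f_3$ on the leftmost components of their supports. Conjugation by $x\mapsto-x$ turns $t^{-m_i}$ near $-\infty$ into $t^{m_i}$ near $+\infty$. So Proposition \ref{correction} applies again, and shows that $(f_1^u,f_2^v,f_3)$ is admissible. Hence so is $(f_1,f_2,f_3)$.
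\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We are free to replace each $f_i$ by a conjugate in $G_\rho$. Each $f_i$ moves some point to the right. By Lemmas \ref{normalform} and \ref{realize}, we may therefore assume that $f_i=t^{m_i}$ on $[-5,5]$. Let $R_0$ be a common radius for $f_1,f_2,f_3$, and fix an integer $n\geq R_0+5$. For each marker $z\in Z_n$ we then have
\begin{equation}\label{window}
f_i=t^{\pm m_i}\quad\text{on }[z-5,z+5],
\end{equation}
where the sign is that of $z$. In particular, markers of opposite signs are more than $10$ apart.

\smallskip
\noindent\textbf{Step 1: cutting the line.}
By (Q), there is $\ell$ such that every interval of length $\ell$ contains markers of both signs. Say that a positive marker \emph{points to} the next marker on its right, and a negative marker to the next one on its left. Let $Z\subseteq Z_n$ consist of the markers that point to a marker of the opposite sign. Then $Z$ contains exactly one element of each maximal run of markers of equal sign. So the signs alternate along $Z$, and $Z$ has bounded gaps.

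Let $\cI$ be the set of closed intervals between consecutive points of $Z$, and put $R=n+\ell+1$. Reflections reverse both the order and the signs of markers, so the definition of $Z$ is respected by symmetries of both kinds. More precisely, if $I\in\cI$ and $\sigma$ is a symmetry on $N_R(I)$, then $\sigma$ maps $Z\cap I$ onto $Z\cap(I\cdot\sigma)$. Hence $\cI$ is a local family of range $R$.

\smallskip
\noindent\textbf{Step 2: solving on each piece.}
For $I=[p,q]\in\cI$, let $f_{i,I}\in P$ agree with $f_i$ on $N_5(I)$ and be a translation on each of $(-\infty,p+5]$ and $[q-5,\infty)$. This is possible by \eqref{window}. Since $p$ and $q$ have opposite signs, Proposition \ref{interval} gives $u_I,v_I\in B$, supported in $[p+5,q-5]$, with
\begin{equation}\label{piece}
f_{1,I}^{\,u_I}\,f_{2,I}^{\,v_I}=f_{3,I}.
\end{equation}
If $\sigma$ is a symmetry on $N_R(I)$, then $f_{i,I\cdot\sigma}=f_{i,I}^{\,\sigma}$, because $R\geq R_0$. So we may choose $u_I,v_I$ for one interval in each equivalence class, and put $u_{I\cdot\sigma}=u_I^\sigma$ and $v_{I\cdot\sigma}=v_I^\sigma$ for the others. Then \eqref{piece} holds for all $I\in\cI$.

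By Lemma \ref{patch}, there are $u,v\in G_\rho$ that agree with $u_I,v_I$ on each $I$. They are the identity on $N_5(Z)$, so they agree with $u_I,v_I$ on all of $N_5(I)$. When $f_1^uf_2^v$ is evaluated at a point of $I$, every intermediate point lies in $N_2(I)$. So \eqref{piece} gives $f_1^uf_2^v=f_3$ on $I$. The intervals of $\cI$ cover $\bR$, and the proof is complete.
\end{proof}

\begin{proof}[Proof of Corollary \ref{widths}]
Theorem \ref{main} shows that the Ulam width is at most $2$. The element $f=\lambda(\nu_1)$ satisfies $0<\kappa(f)<\infty$, where $\kappa$ is the invariant from the proof of Theorem \ref{Fprime}. So $f^2$ is not conjugate to $f^{\pm1}$, which proves (1).

For nontrivial $f$ and $h$, we can write $h=(f^{-1})^uf^v=[f^u,u^{-1}v]$. Also $e=[f,e]$. This proves (2).

For (3), we check that no nontrivial $f$ is conjugate to its inverse. Suppose that $f^u=f^{-1}$ with $u\in G_\rho$. Then $u$ permutes the components of $\Supp(f)$ and preserves their order. These components form a locally finite family and $u$ has a fixed point, so $u$ preserves each of them. This is impossible, since $f$ and $f^{-1}$ move the points of a component in opposite directions. Hence $C_fC_f=G_\rho\setminus\{e\}$.

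Finally, let $f,g,h$ be nontrivial and let $k\in G_\rho$. Choose $h'\in C_h$ with $h'\neq k$, which is possible since $G_\rho$ is simple and nonabelian. Then $k(h')^{-1}\in C_fC_g$, so $k\in C_fC_gC_h$.
\end{proof}

\section{Proof that $G_\rho$ is not of type $\FP_2$}\label{secFP}

Let $\bF$ be the free group on the six standard generators, and let $\cR$ be the kernel of $\bF\to G_\rho$. We use the standard fact that if $G_\rho$ is of type $\FP_2$ over $\Lambda$, then the relation module $\Lambda\otimes_{\bZ}\cR/[\cR,\cR]$ is finitely generated over $\Lambda G_\rho$ (see \cite[II.5 and VIII.4]{Brown}).

Put $O=\{2^k\sqrt2+d:\ k\in\bZ,\ d\in\bZ[\frac12]\}$. This is a dense $P$-invariant set of irrational numbers. Any two of its points are related by an affine dyadic map. Interpolating, we see that $B(I)$ is transitive on the increasing pairs of points of $O\cap I$.

The idea is to follow two points through two occurrences of a long subword of $\rho$. They can change their relative order only at the ends of the subword, and this produces a long loop that short relations cannot fill.

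\begin{proposition}\label{winding}
For every integer $\ell\geq1$ there is a surjective homomorphism $\cR\to\bZ$ that vanishes on all $\bF$-conjugates of the elements of $\cR$ of length at most $\ell$.
\end{proposition}

\begin{proof}
By (Q), there is an integer $d\neq0$ such that $t^d$ is a symmetry on $[-\ell-1,\ell+1]$. By Lemma \ref{aperiodic}, there are a largest negative $\alpha\in\frac12\bZ$ and a smallest positive $\beta\in\frac12\bZ$ with
\[
\rho(\alpha+d)\neq\rho(\alpha),\qquad\rho(\beta+d)\neq\rho(\beta).
\]
Define a second action of $G_\rho$ on $\bR$ by $y*g=(y+d)\cdot g-d$. It is the action associated with the labelling $c\mapsto\rho(c+d)$. The two resulting actions of $H$ on $U_c$ coincide when $\alpha<c<\beta$. They differ by the reflection of $U_c$ when $c\in\{\alpha,\beta\}$.

Let $G_\rho$ act on $\bR^2$ by $(x,y)\cdot g=(x\cdot g,\,y*g)$. A point $\xi\in\bR^2$ and a word $w$ determine a path starting at $\xi$, with one step for each letter of $w$. Put $\theta(x,y)=1$ if $x<y$, and $\theta(x,y)=0$ otherwise. Call a step a \emph{crossing} if it changes $\theta$. The \emph{weight} of a step starting at $(x,y)$ is the change in $\theta$ if $x>0$, and is $0$ if $x\leq0$. Let $\Phi(\xi,w)$ be the total weight of the path.

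If $|x|\leq\ell$, then $x\cdot s=x*s$ for every letter $s$, so no step starting at $(x,y)$ is a crossing. Each step moves the first coordinate by less than $1$. Hence a crossing preserves the sign of the first coordinate, and reversing a step negates its weight. It follows that $\Phi(\xi,w)$ depends only on the element $w\in\bF$, and that
\begin{equation}\label{cocycle}
\Phi(\xi,ww')=\Phi(\xi,w)+\Phi(\xi\cdot w,w').
\end{equation}

\smallskip
\noindent\textbf{Step 1: short relations have weight zero.}
Let $r\in\cR$ have length at most $\ell$, and let $\xi$ be arbitrary. The corresponding path is closed. If its first coordinate is always positive, the weights telescope to $0$. If it is never positive, all the weights are $0$. In the remaining case the first coordinate stays in $[-\ell,\ell]$, and there are no crossings. So $\Phi(\xi,r)=0$. By \eqref{cocycle}, $\Phi(\xi,r^w)=\Phi(\xi\cdot w^{-1},r)=0$ for all $w\in\bF$.

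\smallskip
\noindent\textbf{Step 2: a closed path of weight $-1$.}
For $\alpha<c<\beta$, let $\Omega_c^+$ and $\Omega_c^-$ be the sets of pairs $(x,y)$ of points of $O\cap\interior U_c$ with $x<y$ and with $x>y$, respectively. Words in the three generators that preserve $U_c$ act in the same way on both coordinates, and they realize all of $B(\interior U_c)$. So any two points of $\Omega_c^+$ are joined by a path without crossings. Since $\Omega_c^+$ meets $\Omega_{c+1/2}^+$, the same holds for $\Omega^+=\bigcup_c\Omega_c^+$. Likewise it holds for $\Omega^-=\bigcup_c\Omega_c^-$.

Choose $k\in F'$ whose first action on $U_\beta$ is supported in $(\beta-\frac12,\beta)$ and sends some $x\in O$ to a point $x'>x$. The second action of $k$ fixes $(\beta-\frac12,\beta)$ pointwise. Pick $y\in O\cap(x,x')$. Writing $k$ in the three generators that preserve $U_\beta$, we obtain a path from $\xi=(x,y)\in\Omega^+$ to $(x',y)\in\Omega^-$. Its first coordinate stays in $U_\beta\subset(0,\infty)$, so its weight is $-1$.

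The same construction in the right half of $U_\alpha$, traversed backwards, gives a path from $\Omega^-$ to $\Omega^+$. Its first coordinate stays negative, so its weight is $0$. Joining these two paths by paths without crossings, we obtain $w_0\in\bF$ with $\xi\cdot w_0=\xi$ and $\Phi(\xi,w_0)=-1$.

\smallskip
\noindent\textbf{Conclusion.}
Let $E$ be the stabilizer of $\xi$ in $\bF$. By \eqref{cocycle} and Step 2, $\Phi(\xi,\cdot)\colon E\to\bZ$ is a surjective homomorphism. We have $E/\cR\cong G_S$ for $S=\{x,y+d\}$, and this group is perfect by Lemma \ref{stabilizer}. Hence $E=\cR[E,E]$, and the restriction of $\Phi(\xi,\cdot)$ to $\cR$ is still surjective. By Step 1, it is the required homomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{notFP2}]
Let $\Lambda\neq0$ be a commutative ring, and let $M_\ell$ be the submodule of $M=\Lambda\otimes_{\bZ}\cR/[\cR,\cR]$ generated by the relations of length at most $\ell$. Proposition \ref{winding} gives a $\Lambda$-linear surjection $M\to\Lambda$ that vanishes on $M_\ell$. So $M$ is the increasing union of the proper submodules $M_\ell$, and it is not finitely generated.
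\end{proof}

\section{Proof that $\beta_n^{(2)}(G_\rho)=0$ for all $n$}\label{secL2}

Call a group \emph{$\ell^2$-acyclic} if all of its $\ell^2$-Betti numbers vanish. We need the following facts from \cite[Theorems 6.54, 7.2 and 7.10]{Luck}.

\begin{proposition}\label{luck}
Thompson's group $F$ is $\ell^2$-acyclic. A group $G$ is $\ell^2$-acyclic in each of the following cases.
\begin{enumerate}
\item $G$ has an $\ell^2$-acyclic normal subgroup.
\item $G$ is a directed union of $\ell^2$-acyclic subgroups.
\item There is a contractible $G$-CW complex whose isotropy groups are all $\ell^2$-acyclic.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{l2}]
Let $O$ be as in Section \ref{secFP}, and let $S\subset O$ be finite and nonempty. Each finite subset of $F'$ lies in a subgroup of $F'$ isomorphic to $F$. So by Lemma \ref{stabilizer}, each finite subset of $G_S$ lies in a subgroup of $G_S$ isomorphic to $F^r$ for some $r\geq1$. These subgroups are finitely generated, and hence form a directed system with union $G_S$. By parts (1) and (2) of Proposition \ref{luck}, $G_S$ is $\ell^2$-acyclic.

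Let $\Delta$ be the simplicial complex whose simplices are all the nonempty finite subsets of $O$. It is contractible. Since $G_\rho$ preserves the order on $O$, an element that preserves a simplex fixes it pointwise. So $\Delta$ is a $G_\rho$-CW complex whose isotropy groups are the groups $G_S$, and part (3) of Proposition \ref{luck} finishes the proof.
\end{proof}

\end{document}
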